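# Covariant Quantum Gravitational Corrections to Scalar and Tensor Fields on Arbitrary Backgrounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum gravitational corrections to inflationary models have to be evaluated off shell, where the ordinary effective action depends on the gauge. The DeWitt–Vilkovisky (DV) effective action does not, but for gravity with scalar matter it has been computed only on special backgrounds or at low orders in the fields.

We show that the one-loop DV action is exactly a combination of determinants of minimal second-order operators, including when the gauge symmetry is reducible. From this we obtain the complete four-dimensional divergence for Einstein gravity coupled to any number of scalars. The potential, target metric and off-shell background are arbitrary, and nothing is truncated. We check the result against known limits and against a direct mode sum on the four-sphere, which also gives the finite effective potential.

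We then treat a massive antisymmetric tensor and its dual vector with gravity quantized. Their DV divergences differ by the Euler density and by a mass-independent term proportional to the Einstein equations.

## 1 Introduction

Sec. 1.1 describes the problem and the earlier work. Sec. 1.2 fixes the definitions.

### 1.1 Motivations

The construction of Vilkovisky and DeWitt [2,3] gives an off-shell effective action independent of the gauge condition and of the field variables. Its cost is a nonlocal connection or, equivalently, a singular Landau limit. Ordinary heat kernel coefficients then do not apply directly.

Barvinsky and Vilkovisky [4] handled this by expanding in the field equations and evaluating universal functional traces. They obtained the divergences of pure gravity, which Ref. [5] confirmed in a general parametrization. Ref. [6] carried the series to higher orders.

For gravity with scalars the results are partial:

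- On a flat background, Cho [7] studied the effective potential, Mackay and Toms [8] the two-point divergences, and Pietrykowski [9] a general potential. Further models and two-loop terms appear in Refs. [10,11].
- Aashish [1], with Panda, computed the flat-background divergences of a model of natural inflation through order $\phi^4$ and $\kappa^2$. That work left cosmological backgrounds, and antisymmetric tensors with quantized gravity, as open problems.
- Bounakis and Moss [12] treated a constant Higgs field in de Sitter space.
- Panda, Tinwala and Vidyarthi [13] allowed an arbitrary metric, but kept only first order in the curvature and second order in a single scalar. This is the closest earlier work.

The gauge-dependent divergences are known in much greater generality [14–16]. To our knowledge, the complete DV counterpart has not been given.

In Sec. 2 we replace the series of Ref. [4] by the determinant of one local operator, Eq. (5). Sec. 3 uses it to derive our main result, Eq. (21). Sec. 4 deals with the antisymmetric tensor.

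### 1.2 Covariant effective action formalism

We work on a closed Euclidean manifold. Determinants are dimensionally regularized and treated as multiplicative, as in Refs. [4,5]. Zero modes are discarded, which does not change the local divergences.

Let $\mathcal V_0$ be the space of field fluctuations and $\mathcal V_1$ that of gauge parameters. Let $\mathcal V_2,\mathcal V_3,\dots$ be the finitely many spaces that parametrize symmetries of the parameters. Each space carries an ultralocal metric. The generators $K_k:\mathcal V_k\to\mathcal V_{k-1}$ obey $K_kK_{k+1}=0$ off shell. Define

$$
Q_k=K_k^\dagger K_k+K_{k+1}K_{k+1}^\dagger,\qquad 
\gamma_k=\det\big(K_k^\dagger K_k\big|_{\operatorname{im}K_k^\dagger}\big),
$$

and write $K=K_1$, $Q=Q_1$. For invertible $Q_k$ one has

$$
\mathcal V_0=\ker K^\dagger\oplus\operatorname{im}K,\qquad 
\mathcal V_k=\operatorname{im}K_k^\dagger\oplus\operatorname{im}K_{k+1},\qquad 
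\det Q_k=\gamma_k\gamma_{k+1}.
\tag{1}
$$

Let $S''$ be the Hessian $S_{,ij}-\Gamma^k_{ij}S_{,k}$, formed with the Christoffel connection of field space and with one index raised. Let $S''_\perp$ be its projection onto $\ker K^\dagger$. The one-loop DV action is

$$
\Gamma=\tfrac12\ln\det S''_\perp+\tfrac12\sum_{k\ge1}(-1)^k\ln\gamma_k .
\tag{2}
$$

For an irreducible symmetry this is the Landau–DeWitt gauge expression; see Ref. [3] and Eq. (2.14) of Ref. [12]. The terms with $k\ge2$ give the standard orbit volume of a reducible symmetry [17,1].

## 2 Covariant Effective Action in Terms of Minimal Operators

We first remove the nonlocal projection from Eq. (2), and then reduce its divergent part to matrix traces.

### 2.1 Dealing with the Landau–DeWitt constraint

Introduce

$$
F=S''+KK^\dagger,\qquad E=S''K,\qquad 
\mathcal D=\begin{pmatrix}F&E\\K^\dagger&Q\end{pmatrix}.
\tag{3}
$$

We assume that $F$ and the $Q_k$ are minimal, meaning that their leading part is $-\Box$. We also assume that $K$ and $E$ are differential operators of order at most one. The low order of $E$ comes from gauge invariance, since differentiating $S_{,j}K^j_\alpha=0$ gives $E_{i\alpha}=-S_{,j}K^j_{\alpha;i}$. Both assumptions are verified below for each model.

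Under these assumptions $\mathcal D$ is a minimal operator on $\mathcal V_0\oplus\mathcal V_1$. To find its determinant, note that

$$
\mathcal D\begin{pmatrix}1&-K\\0&1\end{pmatrix}
=\begin{pmatrix}F&-KK^\dagger K\\K^\dagger&K_2K_2^\dagger\end{pmatrix}.
$$

The triangular factor has unit determinant. On the right, the summand $\operatorname{im}K_2$ decouples and contributes $\gamma_2$. On $\ker K^\dagger\oplus\operatorname{im}K\oplus\operatorname{im}K^\dagger$ the remainder is

$$
\begin{pmatrix}S''_\perp&*&0\\ *&*&-KK^\dagger K\\0&K^\dagger&0\end{pmatrix}.
$$

The blocks $K^\dagger$ and $KK^\dagger K$ are invertible between the indicated spaces, so row and column operations remove the starred entries. Hence

$$
\det\mathcal D=\gamma_1^2\gamma_2\,\det S''_\perp .
\tag{4}
$$

By Eq. (1),

$$
\sum_{k\ge1}(-1)^k(k+1)\ln\det Q_k=-\ln\gamma_1+\sum_{k\ge1}(-1)^k\ln\gamma_k .
$$

Substituting these two relations in Eq. (2) gives

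$$
\boxed{\;\Gamma=\tfrac12\ln\det\mathcal D-\tfrac12\ln\det Q+\tfrac12\sum_{k\ge1}(-1)^k(k+1)\ln\det Q_k\;}
\tag{5}
$$

For an irreducible symmetry this reads $\Gamma=\frac12\ln\det\mathcal D-\frac32\ln\det Q$. No expansion in the field equations has been made, and the dimension is arbitrary.

Eq. (5) contains the known series. In the irreducible case, the Schur complement and the identity $K^\dagger F=QK^\dagger+E^\dagger$ give

$$
\frac{\det\mathcal D}{\det F\det Q}=\det(K^\dagger F^{-1}K)
=\det\big(1-Q^{-2}K^\dagger E+Q^{-2}E^\dagger F^{-1}E\big).
\tag{6}
$$

Expanding the logarithm of the last expression reproduces the nonlocal terms of Refs. [4–6].

### 2.2 Divergent part

Set $\epsilon=n-4$, where $n$ is the dimension. For $P=-\nabla^2+U$ with bundle curvature $\Omega_{\mu\nu}$, the standard heat kernel result [4,18] is

$$
\operatorname{divp}\tfrac12\ln\det P=\frac1{16\pi^2\epsilon}\int\!\sqrt g\;b(P),
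$$

$$
b(P)=\operatorname{tr}\Big[\tfrac1{180}(\mathrm{Riem}^2-\mathrm{Ric}^2)+\tfrac12\big(U-\tfrac16R\big)^2+\tfrac1{12}\Omega_{\mu\nu}\Omega^{\mu\nu}\Big].
\tag{7}
$$

It does not require $P$ to be self-adjoint. Divergences of covariant vectors are dropped throughout. By Eq. (5), the total coefficient is

$$
b=b(F)+\sum_{k\ge1}(-1)^k(k+1)\,b(Q_k)+b_*,\qquad b_*=b(\mathcal D)-b(F)-b(Q).
\tag{8}
$$

In our applications the operators have the form

$$
F=-\Box+U,\quad Q=-\Box+U_Q,\quad K^\dagger=q^\mu\nabla_\mu+q,\quad E=u^\mu\nabla_\mu+u,
$$

with $q^\mu$ covariantly constant. We absorb the first derivatives in $\mathcal D$ by adding $-\frac12\begin{pmatrix}0&u_\mu\\q_\mu&0\end{pmatrix}$ to the connection. The potential and the curvature of $\mathcal D$ become

$$
\begin{pmatrix}U+\frac14u^\mu q_\mu&u-\frac12\nabla_\mu u^\mu\\ q&U_Q+\frac14q_\mu u^\mu\end{pmatrix},\qquad
\begin{pmatrix}\Omega^F_{\mu\nu}+\frac12u_{[\mu}q_{\nu]}&*\\0&\Omega^Q_{\mu\nu}+\frac12q_{[\mu}u_{\nu]}\end{pmatrix}.
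$$

Put $T_{\mu\nu}=q_\mu u_\nu$, and $T(v)=T_{\mu\nu}v^\mu v^\nu$ for a vector $v$. Two simplifications occur in Eq. (7).

First, $[\nabla_\mu,\nabla_\nu]q^\nu=0$ implies $q^\nu\Omega^F_{\mu\nu}=\Omega^Q_{\mu\nu}q^\nu-R_{\mu\nu}q^\nu$. The terms linear in $\Omega^F$ and $\Omega^Q$ therefore add up to $-\frac1{12}R^{\mu\nu}\operatorname{tr}T_{\mu\nu}$.

Second, the terms quadratic in $T$ are

$$
\tfrac1{32}\operatorname{tr}\big[(T^\mu{}_\mu)^2+T_{\mu\nu}T^{\nu\mu}\big]
+\tfrac1{96}\operatorname{tr}\big[2T_{\mu\nu}T^{\mu\nu}-T_{\mu\nu}T^{\nu\mu}-(T^\mu{}_\mu)^2\big]
=\tfrac12\,\overline{\operatorname{tr}T(v)^2},
$$

where the bar denotes the average over unit vectors. Collecting terms,

$$
\begin{aligned}
b_*={}&\tfrac14\operatorname{tr}(q_\mu Uu^\mu)+\tfrac14\operatorname{tr}(U_QT^\mu{}_\mu)-\tfrac1{12}(Rg^{\mu\nu}+R^{\mu\nu})\operatorname{tr}T_{\mu\nu}\\
&+\operatorname{tr}\big[q\,(u-\tfrac12\nabla_\mu u^\mu)\big]+\tfrac12\,\overline{\operatorname{tr}T(v)^2}.
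\end{aligned}
\tag{9}
$$

## 3 Covariant Quantum Corrections to Scalar Field Models

We construct the operators in Sec. 3.1 and evaluate the divergences in Sec. 3.2. Comparisons and the effective potential follow.

### 3.1 Setup

The action is

$$
S=\int\!\sqrt g\,\Big[-\frac{2R}{\kappa^2}+\tfrac12G_{ab}(\phi)\,\partial_\mu\phi^a\partial^\mu\phi^b+V(\phi)\Big],\qquad a=1,\dots,N.
\tag{10}
$$

We set $\kappa=2$ unless it is shown. Curvatures are positive on spheres, and $\mathcal R_{abcd}$ is the curvature of $G_{ab}$. Derivatives, including $V_a$ and $V_{ab}$, are covariant with respect to both metrics. Define

$$
\phi^a_\mu=\partial_\mu\phi^a,\qquad \phi^a_{\mu\nu}=\nabla_\mu\phi^a_\nu,\qquad 
\mathsf X_{\mu\nu}=\phi_{a\mu}\phi^a_\nu,\qquad X=\mathsf X^\mu{}_\mu,
$$

$$
Y^{ab}=\phi^a_\mu\phi^{b\mu},\qquad M_{ab}=V_{ab}-\mathcal R_{acbd}Y^{cd},\qquad 
\Omega_{ab\mu\nu}=\mathcal R_{abcd}\phi^c_\mu\phi^d_\nu .
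$$

For symmetric tensors, a dot means full contraction, juxtaposition the matrix product, and a hat the traceless part.

A fluctuation is $\zeta=(h,\psi)$, with $\delta g=2h$ and $\delta\phi=\psi$. Vilkovisky's prescription [2] takes the field-space metric from the kinetic terms:

$$
\|\zeta\|^2=\int\!\sqrt g\,\big[\langle h,h\rangle+\psi_a\psi^a\big],\qquad 
\langle h,k\rangle=h\cdot k-\tfrac12\operatorname{tr}h\operatorname{tr}k .
\tag{11}
$$

Nonminimally coupled models are included by passing to the Einstein frame and using this metric there.

With $f_\nu=\nabla^\mu h_{\mu\nu}-\frac12\nabla_\nu\operatorname{tr}h$, the generator, its adjoint and the ghost operator are

$$
K\xi=\sqrt2\,\big(\nabla_{(\mu}\xi_{\nu)},\ \xi^\mu\phi^a_\mu\big),\qquad 
K^\dagger\zeta=-\sqrt2\,(f_\nu-\phi_{a\nu}\psi^a),\qquad 
Q=-\Box-\mathrm{Ric}+2\mathsf X .
\tag{12}
$$

The gradient of $S$ in the metric (11) has components

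$$
e_{\mu\nu}=R_{\mu\nu}-\mathsf X_{\mu\nu}-Vg_{\mu\nu},\qquad e^a=V^a-\Box\phi^a .
\tag{13}
$$

We write $e$ for the tensor and $\tau=\operatorname{tr}e=R-X-4V$.

Now $S''\zeta$ is the variation of Eq. (13) along $\zeta$, plus a Christoffel term. The variation is

$$
\begin{aligned}
\delta e={}&-\Box h-2\,\mathrm{Riem}(h)+\mathrm{Ric}\,h+h\,\mathrm{Ric}-2Vh-gV_a\psi^a
+2\nabla_{(\mu}f_{\nu)}-2\phi_{a(\mu}\nabla_{\nu)}\psi^a,\\
\delta e^a={}&-\Box\psi^a+M^a{}_b\psi^b+2h^{\mu\nu}\phi^a_{\mu\nu}+2f^\mu\phi^a_\mu ,
\end{aligned}
$$

where $\mathrm{Riem}(h)_{\mu\nu}=R_{\mu\alpha\nu\beta}h^{\alpha\beta}$. The target connection is already included here. The remaining Christoffel symbols of Eq. (11), also listed in Ref. [1], contribute

$$
\Big(-he-eh+\mathcal Ch+\tfrac12g\,e_a\psi^a,\ \ \tfrac12\tau\psi^a+\tfrac12e^a\operatorname{tr}h\Big),
\qquad
\mathcal Ch=\tfrac12\tau h+\tfrac12e\operatorname{tr}h+\tfrac12g\langle h,e\rangle .
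\tag{14}
$$

Finally,

$$
KK^\dagger\zeta=\Big(-2\nabla_{(\mu}f_{\nu)}+2\phi_{a(\mu}\nabla_{\nu)}\psi^a+2\phi_{a\mu\nu}\psi^a,\ \ -2f^\mu\phi^a_\mu+2Y^a{}_b\psi^b\Big).
$$

In the sum of the three contributions every derivative of $\zeta$ cancels except $-\Box\zeta$, so $F=-\Box+U$. The same cancellation occurs in any dimension $n>2$.

The tensor block of $U$ is $U_0+\mathcal C$, where $U_0h=-2\,\mathrm{Riem}(h)+\mathsf Xh+h\mathsf X$. Let $t=g/2$ be the unit trace direction. Then

$$
U_0t=-\hat e-(\tfrac12\tau+2V)\,t,\qquad \mathcal C=\tfrac12\tau+t\otimes\hat e+\hat e\otimes t .
$$

Since $U_0$ is symmetric in the dot product, the mixing between trace and traceless parts cancels. On the components $(\hat h,\,t\cdot h,\,\psi)$ we obtain

$$
U=\begin{pmatrix}U_T&0&2\hat\phi_b\\0&-2V&-V_b\\2\hat\phi^a&V^a&M+2Y+\frac12\tau\end{pmatrix},\qquad U_T=\hat U_0+\tfrac12\tau .
\tag{15}
$$

Here $\hat U_0$ is the traceless block of $U_0$, and $\hat\phi^a$ is the traceless part of $\phi^a_{\mu\nu}$.

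To find $E$, set $\zeta=K\xi$. The variation of Eq. (13) is then $\sqrt2$ times its Lie derivative, so $E$ is of first order. Add Eq. (14) and replace $\nabla_\mu\xi_\nu$ by $v_\mu\xi_\nu$. With $(v\vee\xi)_{\mu\nu}=v_{(\mu}\xi_{\nu)}$, this gives

$$
v_\mu u^\mu\xi=\sqrt2\,\Big(v\vee e\xi-\xi\vee ev+\mathcal C(v\vee\xi),\ \ \tfrac12(v\cdot\xi)\,e^a\Big).
\tag{16}
$$

Because $q\zeta=\sqrt2\,\phi_{a\nu}\psi^a$, we need only the scalar component of $u$:

$$
(u\xi)^a=\sqrt2\,\xi^\mu\big(\nabla_\mu e^a+\tfrac12\tau\phi^a_\mu\big).
\tag{17}
$$

### 3.2 Divergent part

Applying $v_\mu q^\mu h=-\sqrt2\,(hv-\frac12v\operatorname{tr}h)$ to Eq. (16) yields

$$
T(v)=v\cdot ev-v^2\big(e+\tfrac12\tau\big).
$$

Hence $T^\mu{}_\mu=-4e-\tau$ and $\operatorname{tr}T_{(\mu\nu)}=4e_{\mu\nu}-3\tau g_{\mu\nu}$.

For the first trace in Eq. (9), use $\xi\cdot v_\mu q^\mu h=-\sqrt2\,\langle v\vee\xi,h\rangle$. Only the part of Eq. (16) symmetric in $v$ and $\xi$ survives the trace, and $\langle t,t\rangle=-1$. Thus

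$$
\operatorname{tr}(q_\mu Uu^\mu)=-\tau(\operatorname{tr}U_T+2V)-2V_ae^a ,
$$

where $\operatorname{tr}U_T=6R-18V$ by Appendix A. We also have $\overline{(v\cdot ev)^2}=(\tau^2+2e\cdot e)/24$. The five terms of Eq. (9) are, in order,

$$
\begin{aligned}
&-\tau(\tfrac32R-4V)-\tfrac12V_ae^a,\\
&(\mathrm{Ric}-2\mathsf X)\cdot e+\tfrac14\tau(R-2X),\\
&\tfrac{11}{12}\tau R-\tfrac13\mathrm{Ric}\cdot e,\\
&\tau X-\tfrac32e_a\Box\phi^a,\\
&\tfrac23e\cdot e+\tfrac13\tau^2 ,
\end{aligned}
\tag{18}
$$

with one integration by parts in the fourth. Their sum is

$$
b_*=\tfrac43\,e\cdot(e-\mathsf X)+\tau\big(\tfrac16X+\tfrac{10}3V\big)+\tfrac32e_ae^a-2e^aV_a .
\tag{19}
$$

It vanishes on shell, as it must. Inserting Eq. (13),

$$
\begin{aligned}
b_*={}&\tfrac43\mathrm{Ric}^2-4\,\mathrm{Ric}\cdot\mathsf X+\tfrac83\mathsf X\cdot\mathsf X+\tfrac16RX-\tfrac16X^2+\tfrac23RV-8V^2\\
&+\tfrac32\Box\phi_a\Box\phi^a-V_a\Box\phi^a-\tfrac12V_aV^a .
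\end{aligned}
\tag{20}
$$

It remains to add $b(F)-2b(Q)$, given in Eq. (A3). The result is $\operatorname{divp}\Gamma=(16\pi^2\epsilon)^{-1}\int\sqrt g\,b$, with

$$
\boxed{
\begin{aligned}
b={}&\frac{212+N}{180}\,\mathrm{Riem}^2-\frac{122+N}{180}\,\mathrm{Ric}^2+\frac{25}{36}R^2-8RV+12V^2\\
&+\tfrac12RX-4VX+\tfrac83\,\mathsf X_{\mu\nu}\mathsf X^{\mu\nu}-\tfrac53X^2+2\mathcal R_{acbd}Y^{ab}Y^{cd}\\
&+\tfrac92\Box\phi_a\Box\phi^a-3V_a\Box\phi^a-\tfrac32V_aV^a\\
&+\tfrac12\operatorname{tr}\big(M+\tfrac13R-\tfrac12X-2V\big)^2-\tfrac1{12}\Omega_{ab\mu\nu}\Omega^{ab\mu\nu}.
\end{aligned}}
\tag{21}
$$

The trace runs over the $N$ scalar directions. No field equation has been used.

### 3.3 Renormalization and comparisons

For $N=1$ we may use a canonically normalized field. Let $W$ be the Weyl tensor and $\mathcal G=\mathrm{Riem}^2-4\mathrm{Ric}^2+R^2$. With $\kappa$ restored, Eq. (21) becomes

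$$
\begin{aligned}
b={}&\tfrac{81}{40}W^2-\tfrac{101}{120}\mathcal G+\tfrac{11}{12}R^2+\tfrac13RV''+\tfrac12V''^2\\
&+\kappa^2\Big[\tfrac98(\Box\phi)^2-\tfrac58V'\Box\phi-\tfrac38V'^2-\tfrac12VV''+\tfrac1{12}RX-\tfrac{13}6RV\Big]\\
&+\kappa^4\Big[\tfrac9{128}X^2-\tfrac3{16}VX+\tfrac78V^2\Big].
\end{aligned}
\tag{22}
$$

The counterterm is $-\operatorname{divp}\Gamma$. Its four-derivative terms renormalize higher operators of the effective theory.

Eq. (22) covers nonminimal natural inflation [19] without expanding the periodic functions. Being local and covariant, it continues to Lorentzian signature. On a spatially flat FRW background one sets $W=0$, $R=6(\dot H+2H^2)$, $X=-\dot\phi^2$ and $\Box\phi=-\ddot\phi-3H\dot\phi$.

We now compare with four earlier results.

**Pure gravity.** For $N=0$, Eq. (21) gives

$$
\tfrac{53}{45}\mathrm{Riem}^2-\tfrac{61}{90}\mathrm{Ric}^2+\tfrac{25}{36}R^2-8RV+12V^2 .
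$$

This is the result of Refs. [4,5], up to the sign convention for the cosmological constant.

**On shell.** For one free massless scalar, $\mathrm{Ric}=\mathsf X$ and $\Box\phi=0$. Then $b=\frac{71}{60}\mathcal G+\frac{203}{40}R^2$. This reproduces the coefficient $203/80$ of 't Hooft and Veltman [14], whose normalization is $b/2$.

**Flat space.** Take $V=\frac12m^2\phi^2+\frac\lambda{24}\phi^4$. Ref. [1] factors out $-1/(8\pi^2\epsilon)$, so its integrand is $-b/2$. Through quartic order in $\phi$, the $\kappa^2$ part of $-b/2$ is

$$
\kappa^2\Big[\tfrac5{16}m^4\phi^2+\tfrac5{16}m^2\phi\Box\phi-\tfrac9{16}(\Box\phi)^2+\tfrac{13}{96}m^2\lambda\phi^4-\tfrac5{32}\lambda\phi^2X\Big].
$$

All five coefficients agree with Ref. [1]. We do not compare the terms containing its derivative coupling $k_1$, since they were computed with a unit scalar metric in place of $G_{ab}$ in Eq. (11).

**First order in curvature.** At minimal coupling, Eq. (22) reproduces the coefficients $A,B,C,D$ in Eq. (52) of Ref. [13], and also $E$ up to curvature gradients. Their sixth coefficient corresponds to a term $-2\kappa^2\,\mathrm{Ric}\cdot\mathsf X$ in $b$, which we do not find.

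The same term appears in their Eq. (53) for the ordinary effective action in the gauge of Ref. [14], whose counterterm does not contain it. It equals the change caused by reversing the sign of $\mathrm{Ric}$ in $Q$; compare their Eq. (47). Adding it to Eq. (22) would spoil the on-shell check.

### 3.4 Effective potential

On a sphere of arbitrary radius $1/H$ with constant $\phi$, Eq. (2) can be evaluated without using Sec. 2. Bounakis and Moss [12] used such a mode expansion for the Higgs beta functions.

Let $\lambda_\ell=H^2\ell(\ell+3)$, $x=\ell+\frac32$, and $\mathcal M_{ab}=V_{ab}+(6H^2-2V)G_{ab}$. The multiplicities of scalar ($s=0$) and transverse traceless ($s=2$) harmonics are

$$
d^{(s)}_\ell=\tfrac{2s+1}3\,x\big[x^2-(s+\tfrac12)^2\big],\qquad \ell\ge s .
$$

Vector modes of the metric are pure gauge, and $Q$ does not depend on $\phi$. By Eq. (15), the transverse traceless eigenvalues are $\lambda_\ell+6H^2-2V$. Both scalar-type metric modes have eigenvalue $\lambda_\ell-2V$ before mixing with $\psi$.

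Let $y$ be the projection onto $\ker K^\dagger$ of $t$ times a normalized scalar harmonic. Since $Q=\lambda_\ell-6H^2$ on gradients, Eq. (12) gives

$$
\|y\|^2=-1-\frac{\lambda_\ell}{2(\lambda_\ell-6H^2)}=-\frac32\,\frac{\lambda_\ell-4H^2}{\lambda_\ell-6H^2}.
$$

The determinant of $S''_\perp$ on $(y,\psi)$ is therefore $\Pi(\lambda_\ell)/(\lambda_\ell-6H^2)$, where

$$
\Pi(\lambda)=\det(\lambda+\mathcal M)\Big[(\lambda-2V)(\lambda-6H^2)+\tfrac32(\lambda-4H^2)\,V_a\big[(\lambda+\mathcal M)^{-1}\big]^{ab}V_b\Big].
\tag{23}
$$

At $\ell=1$ the mode $y$ is absent, so five factors of $4H^2-2V$ must be removed.

The polynomial $\Pi$ is monic of degree $N+2$. Write its roots as $H^2(z_j-\frac94)$, put $z_T=2V/H^2-\frac{15}4$, and define the convergent sums

$$
\mathcal F_s(z)=\sum_{\ell\ge s}d^{(s)}_\ell\Big[\ln\Big(1-\frac z{x^2}\Big)+\frac z{x^2}+\frac{z^2}{2x^4}\Big].
$$

The subtracted terms involve only the first two power sums of the roots. By Eq. (23) these are the local expressions

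$$
6H^2+2V-\operatorname{tr}\mathcal M,\qquad 36H^4+4V^2+\operatorname{tr}\mathcal M^2-3V_aV^a .
$$

The $1/x$ terms of the subtractions give the logarithmic divergence. Up to a multiple of $H^4$,

$$
\begin{aligned}
b&=H^4\Big[\tfrac52z_T^2-\tfrac{125}4z_T+\sum_j\big(\tfrac12z_j^2-\tfrac14z_j\big)\Big]\\
&=12V^2-96H^2V-\tfrac32V_aV^a+\tfrac12\operatorname{tr}(\mathcal M-2H^2)^2 .
\end{aligned}
$$

This agrees with Eq. (21) at $R=12H^2$.

Dividing by the volume $8\pi^2/3H^4$, the real part of the renormalized potential is

$$
V_{\rm eff}=V+\frac b{32\pi^2}\ln\frac{H^2}{\mu^2}
+\frac{3H^4}{16\pi^2}\operatorname{Re}\Big[\mathcal F_2(z_T)+\sum_{j=1}^{N+2}\mathcal F_0(z_j)-5\ln\Big(2-\frac V{H^2}\Big)\Big].
\tag{24}
$$

This holds away from zero modes of $S''_\perp$, up to a $\phi$-independent term and finite local counterterms.

### 3.5 Estimating the magnitude of corrections

Consider a canonical field near an extremum, with $V=V_0+\frac12m^2\phi^2+\frac\lambda{24}\phi^4+\cdots$ and $R=\kappa^2V_0$. Let $\eta=4m^2/(\kappa^2V_0)$ be the slow-roll parameter. The coefficient of $\phi^2$ in Eq. (22) is

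$$
\tfrac12m^2\lambda\Big(1-\frac2{3\eta}\Big)-\tfrac58\kappa^2m^4\Big(1+\frac4{3\eta}\Big).
\tag{25}
$$

A flat-space calculation that omits $V_0$, as in Ref. [1], finds only the first term in each bracket. During slow roll $|\eta|\ll1$, so the omitted terms are the larger ones.

## 4 Antisymmetric Tensor Field with Quantized Gravity

On a fixed metric, a massive two-form and a massive vector have the same effective action up to a topological term [20]. We now compare their DV divergences when the metric is quantized. This uses the reducible case of Eq. (5).

### 4.1 One-loop divergences

For $p=1,2$, add to Eq. (10) the Stückelberg action

$$
S_p=\tfrac12\int\!\sqrt g\,\big(|dB|^2+|mB+dA|^2\big),
$$

where $B$ is a $p$-form and $A$ a $(p-1)$-form. The field-space metric acquires the term $\int\sqrt g\,(|\delta B|^2+|\delta A|^2)$. We take $B=A=0$ in the background and leave $g$ and $\phi$ arbitrary. The forms then do not mix with $(h,\psi)$, and their contribution adds to Eq. (21).

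The generators are $K(\xi,\Lambda)=(d\xi,\,d\Lambda-m\xi)$ and $K_2\rho=(d\rho,\,m\rho)$. The parameters $\Lambda$ and $\rho$ occur only for $p=2$.

The Christoffel term $\Theta$ is half the relative variation of the metric on forms along $\delta g=2e$. In an eigenframe of $e$ with eigenvalues $e_i$, it multiplies the component $i_1\dots i_k$ by

$$
\Theta_k=\tfrac12\tau-(e_{i_1}+\dots+e_{i_k}).
$$

Its traces for $k=0,1,2$ are $\frac12\tau$, $\tau$ and $0$.

Let $\Delta=-\Box+w$ be the Hodge Laplacian, with $w_0=0$ and $w_1=\mathrm{Ric}$. The mass cross terms cancel in $F$ and $Q_k$, leaving

$$
F=\Delta+m^2+\Theta,\qquad Q_k=\Delta+m^2,\qquad E=\Theta K .
$$

Eqs. (8) and (9) apply with $v_\mu q^\mu=-\iota_v$, $v_\mu u^\mu=\Theta\,v\wedge$, $\operatorname{tr}(qu)=m^2\operatorname{tr}\Theta_{p-1}$ and $\operatorname{tr}(q\nabla_\mu u^\mu)=0$.

The terms containing both $m^2$ and $\Theta$ are

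$$
m^2\Big[\big(1-\tfrac p2\big)\operatorname{tr}\Theta_p+\big(2-\tfrac{p-1}2\big)\operatorname{tr}\Theta_{p-1}\Big]=\tfrac32m^2\tau
$$

for both values of $p$. The other $\Theta$-dependent terms are $\delta_p+\delta_{p-1}$, where

$$
\begin{aligned}
\delta_k={}&\tfrac12\operatorname{tr}\Theta_k^2+\operatorname{tr}\Theta_k\big(w_k-\tfrac16R\big)-\tfrac k4\operatorname{tr}\Theta_k(w_k+\Theta_k)+\tfrac14\operatorname{tr}(w_{k-1}T^\mu{}_\mu)\\
&-\tfrac1{12}(Rg^{\mu\nu}+R^{\mu\nu})\operatorname{tr}T_{\mu\nu}+\tfrac12\,\overline{\operatorname{tr}T(v)^2},
\qquad T(v)=-\iota_v\Theta_k\,v\wedge .
\end{aligned}
$$

For $k=0$, $T$ vanishes. For $k=1$, $T(v)=v\cdot ev-\frac12\tau v^2$ and $\operatorname{tr}\Theta_1^2=e\cdot e$.

For $k=2$, the Hodge star anticommutes with $\Theta_2$ and commutes with $w_2$, so $\operatorname{tr}\Theta_2w_2=0$. For unit $v$ we have $T(v)=P_v(\hat e+v\cdot\hat ev)P_v$, with $P_v$ the projector orthogonal to $v$. This gives

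$$
\operatorname{tr}\Theta_2^2=2\hat e\cdot\hat e,\qquad T^\mu{}_\mu=2\hat e,\qquad 
\operatorname{tr}T_{(\mu\nu)}=2\hat e_{\mu\nu},\qquad \overline{\operatorname{tr}T(v)^2}=\tfrac23\hat e\cdot\hat e .
$$

Therefore

$$
\begin{aligned}
\delta_0&=\tfrac18\tau^2-\tfrac1{12}R\tau,\\
\delta_1&=\tfrac7{24}e\cdot e+\tfrac1{48}\tau^2-\tfrac56\mathrm{Ric}\cdot e+\tfrac13R\tau,\\
\delta_2&=\tfrac13\,\hat e\cdot(\mathrm{Ric}+\hat e).
\end{aligned}
\tag{26}
$$

Writing $c_k=b(\Delta_k+m^2)$, the two contributions are

$$
\begin{aligned}
b_{\rm vector}&=c_1-c_0+\delta_1+\delta_0+\tfrac32m^2\tau,\\
b_{\rm tensor}&=c_2-c_1+c_0+\delta_2+\delta_1+\tfrac32m^2\tau .
\end{aligned}
\tag{27}
$$

### 4.2 Quantum equivalence

The local Gauss–Bonnet identity gives $c_2-2c_1+2c_0=\frac12\mathcal G$, which is the known topological mismatch [18,20]. Subtracting the two lines of Eq. (27),

$$
\boxed{\;b_{\rm tensor}-b_{\rm vector}=\tfrac12\mathcal G+\tfrac13\,\hat e\cdot(\mathrm{Ric}+\hat e)-\tfrac18\tau^2+\tfrac1{12}R\tau\;}
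\tag{28}
$$

The mass has dropped out. The new terms vanish on the Einstein equations and can be removed by a local redefinition of the metric, so they do not affect on-shell equivalence.

Off shell they are not topological. For constant $\phi$ they contain $\frac23RV-2V^2$. The DV renormalizations of the Einstein and cosmological terms therefore depend on which of the two dual fields is used.

## 5 Conclusions and Outlook

Eq. (5) expresses the one-loop DV action through minimal operators, so its divergences in any even dimension are ordinary heat kernel coefficients. In four dimensions it yields Eq. (21), the complete off-shell divergence of the two-derivative scalar–gravity system. This supplies the divergences on the cosmological backgrounds left open in Ref. [1]. It also removes the restrictions of Refs. [12,13] to constant fields or to low orders.

Our results use Vilkovisky's field-space metric; other choices change the off-shell terms. We have obtained the finite part only on the sphere, and have treated the form fields only at vanishing background. The Lorentz-violating model of Ref. [1] has nonminimal kinetic operators and lies outside our assumptions. Nonzero form backgrounds and finite terms on time-dependent geometries remain open.

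## References

1. S. Aashish, *Covariant Quantum Gravitational Corrections to Scalar and Tensor Field Models*, arXiv:2007.13150; S. Aashish and S. Panda, JCAP **06** (2020) 009.
2. G. A. Vilkovisky, Nucl. Phys. B **234** (1984) 125; B. S. DeWitt, in *Quantum Field Theory and Quantum Statistics*, vol. 1 (1987).
3. E. S. Fradkin and A. A. Tseytlin, Nucl. Phys. B **234** (1984) 509.
4. A. O. Barvinsky and G. A. Vilkovisky, Phys. Rep. **119** (1985) 1.
5. B. L. Giacchini, T. de Paula Netto and I. L. Shapiro, arXiv:2006.04217.
6. H. T. Cho and R. Kantowski, arXiv:hep-th/0004082.
7. H. T. Cho, Phys. Rev. D **40** (1989) 3302.
8. P. T. Mackay and D. J. Toms, arXiv:0910.1703.
9. A. R. Pietrykowski, arXiv:1210.0507.
10. S. Aashish, S. Panda, A. Tinwala and A. Vidyarthi, arXiv:2104.12713.
11. K. Jadav, S. Panda and A. Tinwala, arXiv:2304.08425.
12. M. Bounakis and I. G. Moss, arXiv:1710.02987.
13. S. Panda, A. Tinwala and A. Vidyarthi, arXiv:2205.12842.
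14. G. 't Hooft and M. Veltman, Ann. Inst. H. Poincaré A **20** (1974) 69.
15. A. O. Barvinsky, A. Yu. Kamenshchik and I. P. Karmazin, arXiv:gr-qc/9302007; C. F. Steinwachs and A. Yu. Kamenshchik, arXiv:1101.5047.
16. J. Frenkel and S. Martins-Filho, arXiv:2603.23332 and arXiv:2610.06564.
17. A. S. Schwarz, Commun. Math. Phys. **67** (1979) 1.
18. D. V. Vassilevich, Phys. Rep. **388** (2003) 279; P. B. Gilkey, *Invariance Theory, the Heat Equation, and the Atiyah–Singer Index Theorem* (CRC Press, 1995).
19. R. Z. Ferreira, A. Notari and G. Simeon, JCAP **11** (2018) 021.
20. F. Bastianelli, P. Benincasa and S. Giombi, arXiv:hep-th/0510010; I. L. Buchbinder, E. N. Kirillova and N. G. Pletnev, arXiv:0806.3505; S. M. Kuzenko and K. Turner, arXiv:2009.08263.

## Appendix A: Traces

### A.1 The coefficients $b(F)$ and $b(Q)$

Work in an eigenframe of $\mathsf X$ with eigenvalues $x_i$. On the tensor component $(ij)$, the map $h\mapsto\mathsf Xh+h\mathsf X$ is multiplication by $x_i+x_j$. The diagonal entry of $-2\,\mathrm{Riem}$ is $2R_{ijij}$. The trace of its square is $3\,\mathrm{Riem}^2$, by the cyclic identity. Hence

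$$
\operatorname{tr}U_0=R+5X,\qquad 
\operatorname{tr}U_0^2=3\,\mathrm{Riem}^2+4\,\mathrm{Ric}\cdot\mathsf X+6\,\mathsf X\cdot\mathsf X+X^2 .
$$

Since $U_0t=\mathsf X-\mathrm{Ric}$, removing the trace direction gives

$$
\operatorname{tr}\hat U_0=\tfrac32R+\tfrac92X,\qquad 
\operatorname{tr}\hat U_0^2=\operatorname{tr}U_0^2-2|\mathrm{Ric}-\mathsf X|^2+\tfrac14(R-X)^2 .
$$

Adding $\tau/2$ on the nine traceless components, we find $\operatorname{tr}U_T=6R-18V$ and

$$
\begin{aligned}
\operatorname{tr}U_T^2={}&3\,\mathrm{Riem}^2-2\,\mathrm{Ric}^2+4R^2+8\,\mathrm{Ric}\cdot\mathsf X-2RX\\
&+4\,\mathsf X\cdot\mathsf X-X^2-24RV+36V^2 .
\end{aligned}
$$

The trace of $\Omega_{\mu\nu}\Omega^{\mu\nu}$ is $-6\,\mathrm{Riem}^2$ on symmetric tensors, $-\mathrm{Riem}^2$ on vectors, and $-\Omega_{ab\mu\nu}\Omega^{ab\mu\nu}$ on scalars. Also $\operatorname{tr}Y^2=\mathsf X\cdot\mathsf X$. Define

$$
b_\sigma=\tfrac N{180}(\mathrm{Riem}^2-\mathrm{Ric}^2)+\tfrac12\operatorname{tr}\big(M+\tfrac12\tau-\tfrac16R\big)^2-\tfrac1{12}\Omega_{ab\mu\nu}\Omega^{ab\mu\nu}.
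$$

Eqs. (7), (12) and (15) then give

$$
\begin{aligned}
b(F)={}&b_\sigma+\tfrac{19}{18}(\mathrm{Riem}^2-\mathrm{Ric}^2)+\tfrac{41}{36}R^2-\tfrac{26}3RV+20V^2+4\,\mathrm{Ric}\cdot\mathsf X-\tfrac13RX\\
&+4\,\mathsf X\cdot\mathsf X-\tfrac32X^2-4VX+4\hat\phi_a\cdot\hat\phi^a-V_aV^a+2\operatorname{tr}(YM),\\[2pt]
b(Q)={}&-\tfrac{11}{180}\mathrm{Riem}^2+\tfrac{43}{90}\mathrm{Ric}^2+\tfrac29R^2-2\,\mathrm{Ric}\cdot\mathsf X-\tfrac13RX+2\,\mathsf X\cdot\mathsf X .
\end{aligned}
\tag{A1}
$$

Integrating by parts and commuting derivatives,

$$
\begin{aligned}
\hat\phi_a\cdot\hat\phi^a&\simeq\tfrac34\Box\phi_a\Box\phi^a-\mathrm{Ric}\cdot\mathsf X+\mathcal R_{acbd}Y^{ab}Y^{cd},\\
\operatorname{tr}(YM)&\simeq-V_a\Box\phi^a-\mathcal R_{acbd}Y^{ab}Y^{cd}.
\end{aligned}
\tag{A2}
$$

Therefore

$$
\begin{aligned}
b(F)-2b(Q)={}&b_\sigma+\tfrac{53}{45}\mathrm{Riem}^2-\tfrac{181}{90}\mathrm{Ric}^2+\tfrac{25}{36}R^2-\tfrac{26}3RV+20V^2\\
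&+4\,\mathrm{Ric}\cdot\mathsf X+\tfrac13RX-\tfrac32X^2-4VX+2\mathcal R_{acbd}Y^{ab}Y^{cd}\\
&+3\Box\phi_a\Box\phi^a-2V_a\Box\phi^a-V_aV^a .
\end{aligned}
\tag{A3}
$$

### A.2 A multifield check of $b_*$

The single-field comparisons cannot distinguish $\mathsf X\cdot\mathsf X$ from $X^2$. To test them separately, take flat spacetime, a flat target, constant $V$ and constant $\phi^a_\mu$. Then $U$ is constant. At large momentum $pv$, with $v$ a unit vector, Eqs. (12) and (15) give

$$
K^\dagger F^{-1}K=1+\frac{Z_1}{p^2}+\frac{Z_2}{p^4}+\cdots,
$$

$$
Z_1=\mathsf X-v\cdot\mathsf Xv-\tfrac12\tau,\qquad 
\overline{\operatorname{tr}Z_2}=\tfrac12(\operatorname{tr}U_T^2-4V^2)-4\,\mathsf X\cdot\mathsf X-\tau X .
$$

By Eq. (6), the logarithmically divergent momentum integral yields

$$
b_*=\tfrac12\,\overline{\operatorname{tr}Z_1^2}-\overline{\operatorname{tr}Z_2}
=\tfrac83\,\mathsf X\cdot\mathsf X-\tfrac16X^2-8V^2 .
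$$

This agrees with Eq. (20), and it uses neither $E$ nor Eq. (9).
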